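\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ga}{\Gamma}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\mucan}{\mu_{\mathrm{can}}}
\newcommand{\muad}{\mu_{\mathrm{ad}}}

\begin{document}

\title[Two-forests and Zhang's Conjecture]
{Two-forests, Zhang's Conjecture and the Effective Bogomolov Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Cinkir's lower bounds for the invariants $\varphi$ and $\lambda$ of a polarized metrized graph. These bounds were conjectured by Zhang, and they imply the Effective Bogomolov Conjecture over function fields of characteristic $0$. We write both invariants as sums over spanning forests with two components. The bound for $\lambda$ then holds term by term, and the bound for $\varphi$ follows from the Cauchy--Schwarz inequality. The resulting constant for $\varphi$ equals that of Cinkir's original theorem in genus $2$ and exceeds it in every higher genus.
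\end{abstract}

\maketitle

\section{Introduction}

In this paper, we reprove the inequalities between invariants of polarized metrized graphs that were conjectured by S.~Zhang \cite{Zh2} and established by Z.~Cinkir \cite{C1}. By Zhang's work, they have two consequences over function fields of characteristic $0$:

$(i)$ the bound for $\varphi$ gives the Effective Bogomolov Conjecture;

$(ii)$ the bound for $\lambda$ gives A.~Moriwaki's slope inequality \cite{Mo}.

A spanning forest with two components cuts a polarized graph of genus $g$ into two connected pieces. Let $k$ be the number of edges between the pieces, and let $d$ be the difference of their genera. We show that, up to a multiple of the total length, $\varphi$ and $\lambda$ are weighted sums over these forests of affine functions of $k$ and $d^2$. Two estimates then suffice. One is the inequality $d^2\le (g-2)(g+1-k)$ for each forest, and the other is a Cauchy--Schwarz bound for the weighted sum of the numbers $k$.

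The proof of the graph inequalities quotes only two classical results: the matrix-tree theorem, and the formula of T.~Chinburg and R.~Rumely for the Laplacian of the resistance function. Both are stated in \S\ref{sec:graphs}.

\section{The Bogomolov Conjecture, earlier work and main results}\label{sec:main}

Let $f:X\to Y$ be a semistable fibration of a smooth projective surface over a smooth projective curve, over an algebraically closed field of characteristic $0$. Suppose that the generic fiber $C$ is smooth of genus $g\ge2$. Let $\Omega$ be an algebraic closure of the function field of $Y$. For $P\in \mathrm{Pic}^0(C)(\Omega)$, let $r_C(P)$ be the supremum of those $\rho\ge0$ for which
\[
\{x\in C(\Omega):\ \|(2g-2)x-\omega_C-P\|_{NT}\le \rho\}
\]
is finite, where $\|\cdot\|_{NT}$ is the N\'eron--Tate seminorm. The Effective Bogomolov Conjecture asks for an explicit positive lower bound for $\inf_P r_C(P)$ when $f$ is not isotrivial.

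The dual graph $\ga_y$ of a singular fiber $f^{-1}(y)$, with edges of length $1$, is a polarized metrized graph (pm-graph) of genus $g$. In \S\ref{sec:pm} we recall the invariants $\epsilon$, $a$, $\varphi$, $\lambda$ of a pm-graph, and the total length $\delta_i$ of its edges of type $i$. The total length of all edges is $\ell=\sum_i\delta_i$. We put $\delta_i(X)=\sum_y\delta_i(\ga_y)$.

Zhang reduced the conjecture to a question about graphs, by means of the self-intersection $\omega_a^2=\omega_{X/Y}^2-\sum_y\epsilon(\ga_y)$ of the admissible dualizing sheaf. First, if $\omega_a^2>0$, then
\begin{equation}\label{eq:zh1}
\inf_P r_C(P)\ge\sqrt{(g-1)\,\omega_a^2}
\end{equation}
by \cite[Theorem 5.6]{Zh1}; see also \cite{Mo}. Second, by \cite[Corollary 1.3.2 and \S1.4]{Zh2},
\begin{equation}\label{eq:zh2}
\omega_a^2=\frac{2g-2}{2g+1}\Big(\langle\Delta_\xi,\Delta_\xi\rangle+\sum_y\varphi(\ga_y)\Big),
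\qquad \langle\Delta_\xi,\Delta_\xi\rangle\ge0,
\end{equation}
where $\langle\Delta_\xi,\Delta_\xi\rangle$ is the height of the canonical Gross--Schoen cycle.

Zhang conjectured that Theorem~\ref{thm:phi} below holds with some positive constant in place of $c(g)$ \cite[Conjecture 1.4.2]{Zh2}. X.~Faber \cite{Fa} proved this for $g\le4$. Cinkir \cite{C1} proved it in general, with the constants
\[
t(2)=\frac1{27},\qquad t(3)=\frac{892-11\sqrt{79}}{14580},\qquad
t(g)=\frac{(g-1)^2}{2g(7g+5)}\quad(g\ge4).
\]
His proof first reduces to bridgeless graphs with zero polarization. It then combines circuit reductions with an edge contraction identity and inequalities from \cite{C2}. The value of $t(3)$ needs a further reduction to cubic graphs and a computer algebra calculation. Later papers such as \cite{LSW} and \cite{Wi} quote his theorem, and we know of no other proof of it. Our argument needs neither these reductions nor the results of \cite{C2}, and it treats all $g\ge3$ together.

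\begin{theorem}\label{thm:phi}
Put $c(2)=\frac1{27}$ and
\[
c(g)=\frac{g}{2(7g+5)}\Big(1-\frac{3}{4(4g^2-5g-5)}\Big)\qquad\text{for } g\ge3.
\]
Every pm-graph $\ga$ of genus $g\ge2$ satisfies
\[
\varphi(\ga)\ge c(g)\,\delta_0(\ga)+\sum_{i\ge1}\frac{2i(g-i)}{g}\,\delta_i(\ga).
\]
Moreover, $c(2)=t(2)$, and $c(g)>t(g)$ for $g\ge3$.
\end{theorem}

\begin{proof}
The inequality follows from Theorem~\ref{thm:forest} and Proposition~\ref{prop:A}. We have $c(3)=\frac{183}{3328}>0.0549>t(3)$. For $g\ge4$ we have $4g^2-5g-5>g$, so the factor in parentheses exceeds $1-\frac1g$, whereas $t(g)=\frac{g}{2(7g+5)}(1-\frac1g)^2$.
\end{proof}

For instance, $c(4)=\frac{17}{286}\approx0.059$ and $t(4)=\frac3{88}\approx0.034$. Both $c(g)$ and $t(g)$ tend to $\frac1{14}$. In a later paper devoted to genus $3$, Cinkir \cite{C3} obtained the sharp constant $\frac{17}{288}$ for that genus. We do not recover this refinement.

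The next two theorems are Conjectures 1.4.5 and 4.1.2 of \cite{Zh2}. They were also first proved in \cite{C1}, the second with $t(g)$ in place of $c(g)$.

\begin{theorem}\label{thm:lambda}
Every pm-graph $\ga$ of genus $g$ satisfies
\[
\lambda(\ga)\ge\frac{g}{8g+4}\,\delta_0(\ga)+\sum_{i\ge1}\frac{i(g-i)}{2g+1}\,\delta_i(\ga).
\]
\end{theorem}

\begin{proof}
For $g\ge2$, combine Theorem~\ref{thm:forest} and Lemma~\ref{lem:d}. For $g=1$ the canonical divisor is zero, so $\ga$ is a point or a circle and $\lambda=\delta_0/12$.
\end{proof}

\begin{theorem}\label{thm:both}
Every bridgeless pm-graph $\ga$ of genus $g\ge2$ satisfies
\[
\frac{g-1}{g+1}\big(\ell(\ga)-4g\,a(\ga)\big)\le\epsilon(\ga)\le12g\,a(\ga)-\big(1+4c(g)\big)\ell(\ga).
\]
\end{theorem}

\begin{proof}
The definitions \eqref{eq:defs} give $4\varphi=12ga-\epsilon-\ell$ and
\[
2\big((8g+4)\lambda-g\ell\big)=(g+1)\epsilon-(g-1)(\ell-4ga).
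\]
Apply Theorems~\ref{thm:phi} and~\ref{thm:lambda} with $\delta_0=\ell$.
\end{proof}

The passage from graphs to curves is the same as in \cite{Zh2} and \cite{C1}.

\begin{theorem}\label{thm:bog}
If $f$ is not isotrivial, then $\inf_P r_C(P)\ge\sqrt{r_0}>0$. Here $r_0=12(g-1)$ if $f$ is smooth, and otherwise
\[
r_0=\frac{2(g-1)^2}{2g+1}\Big(c(g)\,\delta_0(X)+\sum_{i\ge1}\frac{2i(g-i)}{g}\,\delta_i(X)\Big).
\]
\end{theorem}

\begin{proof}
If $f$ is smooth, then $\omega_a^2=\omega_{X/Y}^2\ge12$ by \cite{Pa}. Otherwise some $\delta_i(X)$ is positive, and $(g-1)\omega_a^2\ge r_0$ by \eqref{eq:zh2} and Theorem~\ref{thm:phi}. In both cases \eqref{eq:zh1} applies.
\end{proof}

Similarly, Noether's formula $12\deg f_*\omega_{X/Y}=\omega_{X/Y}^2+\sum_y\ell(\ga_y)$ and \eqref{eq:zh2} give $\deg f_*\omega_{X/Y}\ge\sum_y\lambda(\ga_y)$. Theorem~\ref{thm:lambda} turns this into the slope inequality
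\[
(8g+4)\deg f_*\omega_{X/Y}\ge g\,\delta_0(X)+\sum_{i\ge1}4i(g-i)\,\delta_i(X).
\]

\section{Metrized graphs and their two-forests}\label{sec:graphs}

In this section, we express the tau constant as a sum over forests. The material is essentially known. For unit edge lengths, Proposition~\ref{prop:tau} is due to H.~Richman, F.~Shokrieh and C.~Wu \cite[Theorem C and \S5]{RSW}. We prove it for arbitrary lengths by their method, which rests on a count of C.~J.~Liu and Y.~Chow \cite{LC}. The measure $\nu$ below is the resistance curvature of \cite{DL}, and Lemma~\ref{lem:nu} collects standard properties of it.

Let $\ga$ be a metrized graph: a finite connected graph with vertex set $V$, in which each edge $e$ is a segment of length $L_e>0$ with end points $e^+$ and $e^-$. Loops and multiple edges are allowed. We write $\ell=\sum_eL_e$, and we denote the valence of $p$ by $\upsilon(p)$ and the unit mass at $p$ by $[p]$. Let $r(x,y)$ be the effective resistance. For signed measures we put $r(\mu,\mu')=\iint r\,d\mu\,d\mu'$ and $r(p,\mu)=r([p],\mu)$. Finally, set
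\[
r_e=r(e^+,e^-),\qquad u_e=1-r_e/L_e .
\]

The Laplacian $\Delta\psi$ of a continuous, piecewise smooth function $\psi$ is the measure determined by $\int\chi\,\Delta\psi=\int\chi'\psi'\,dx$. Inside an edge it equals $-\psi''dx$.

\begin{theorem}[{\cite[Theorem 2.11]{CR}, \cite[\S14]{BR}}]\label{thm:CR}
For every $p\in\ga$ we have $\Delta_xr(p,x)=2\mucan-2[p]$, where $\mucan$ is the signed measure of mass $1$ given by
\[
\mucan=\sum_{v\in V}\Big(1-\frac{\upsilon(v)}2\Big)[v]+\sum_e\frac{u_e}{L_e}\,dx|_e .
\]
\end{theorem}

It follows that $\int\partial_xr(p,x)\,\partial_xr(q,x)\,dx=2r(q,\mucan)-2r(p,q)$. The left side is symmetric in $p$ and $q$, so $r(q,\mucan)$ is independent of $q$. Half of its value is the \emph{tau constant} $\tau$ of $\ga$. Thus, for every $p$,
\begin{equation}\label{eq:tau}
r(p,\mucan)=2\tau,\qquad \int_\ga\big(\partial_xr(p,x)\big)^2dx=4\tau .
\end{equation}

We give a spanning forest $F$ of $\ga$ the weight
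\[
w(F)=\prod_{e\in F}L_e^{-1}\Big/\sum_T\prod_{e\in T}L_e^{-1},
\]
where $T$ runs over the spanning trees. Fix $p\in V$. Take the discrete Laplacian matrix with conductances $1/L_e$, delete the row and column of $p$, and let $G$ be the inverse, extended by zero to $V\times V$. The matrix $G$ is positive semidefinite, and
\begin{equation}\label{eq:G}
r(x,y)=G(x,x)+G(y,y)-2G(x,y)\qquad(x,y\in V).
\end{equation}
The matrix-tree theorem for principal minors (see \cite{Ch}), together with Jacobi's formula for the minors of an inverse matrix, says the following.

\begin{theorem}\label{thm:MT}
For $S\subseteq V\setminus\{p\}$, the minor $\det\big(G(x,y)\big)_{x,y\in S}$ is the total weight of the spanning forests in which every component contains exactly one vertex of $S\cup\{p\}$.
\end{theorem}

A \emph{two-forest} is a spanning forest with two components. Its \emph{cut} is the set of edges of $\ga$ joining the two components, and $k=k(F)\ge1$ is the size of the cut. From now on $\sum_F$ is a sum over all two-forests, and we abbreviate $w(F)$ to $w$. Taking $S=\{q\}$ gives Kirchhoff's formula
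\begin{equation}\label{eq:kirch}
r(p,q)=\sum_{F\text{ separates }p\text{ from }q}w\qquad(p,q\in V).
\end{equation}
In particular, $r_e$ is the total weight of the two-forests whose cut contains $e$. Hence $\sum_er_e=\sum_Fwk$.

Now move the mass that $\mucan$ has inside each edge to the end points, half to each. This gives a signed measure of mass $1$ on $V$, namely
\[
\nu=\sum_{v\in V}[v]-\sum_e\frac{r_e}{L_e}\cdot\frac{[e^+]+[e^-]}2 .
\]
Put $\gamma=2\tau-\frac16\sum_eu_e^2L_e$.

\begin{lemma}\label{lem:nu}
Let $p\in V$, and write $\alpha_e=r(p,e^+)$ and $\beta_e=r(p,e^-)$. Then
\[
r(p,\nu)=\gamma,\qquad\sum_e\frac{(\alpha_e-\beta_e)^2}{L_e}=2\gamma .
\]
Moreover, $r(m,m)\le\gamma$ for every measure $m$ of mass $1$ on $V$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:CR}, the restriction of $r(p,\cdot)$ to $e=[0,L_e]$ has second derivative $-2u_e/L_e$. It is therefore
\[
\alpha_e+(\beta_e-\alpha_e)\frac{x}{L_e}+u_e\frac{x(L_e-x)}{L_e}.
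\]
Its mean is $\frac12(\alpha_e+\beta_e)+\frac16u_eL_e$, and the integral of its squared derivative is $(\alpha_e-\beta_e)^2/L_e+\frac13u_e^2L_e$. Inserting these values into \eqref{eq:tau} gives the two equalities.

The measure $\eta=m-\nu$ has mass $0$. By the first equality, which holds for every $p\in V$, and by \eqref{eq:G},
\[
r(m,m)-\gamma=r(\eta,\eta)=-2\sum_{x,y\in V}G(x,y)\eta(x)\eta(y)\le0.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:tau}
Every metrized graph satisfies
\[
\sum_e\frac{r_e^2}{L_e}=4\sum_Fw-6\gamma,\qquad\quad
\tau=\frac{\ell}{12}-\frac16\sum_Fw\,(k-2).
\]
\end{proposition}

\begin{proof}
Fix $p\in V$. For a two-forest $F$, let $U$ be the component not containing $p$. By \eqref{eq:kirch}, the two-forests for which $U$ contains a given vertex $v$ have total weight $r(p,v)$. Those for which $U$ contains a given edge $e$ have total weight
\[
\frac{G(e^+,e^+)G(e^-,e^-)-G(e^+,e^-)^2}{L_e}.
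\]
Indeed, if $e$ is a loop or is incident to $p$, there are no such forests and the expression vanishes. Otherwise, deleting $e$ is a bijection onto the forests counted by Theorem~\ref{thm:MT} for $S=\{e^+,e^-\}$. By \eqref{eq:G}, the numerator equals
\[
\alpha_e\beta_e-\frac{(\alpha_e+\beta_e-r_e)^2}4
=r_e\,\frac{\alpha_e+\beta_e}2-\frac{r_e^2}4-\frac{(\alpha_e-\beta_e)^2}4 .
\]
The tree $U$ has one more vertex than it has edges. Subtracting the sum over $e$ from the sum over $v$ therefore counts each two-forest once:
\[
\sum_Fw=r(p,\nu)+\frac14\sum_e\frac{r_e^2}{L_e}+\frac14\sum_e\frac{(\alpha_e-\beta_e)^2}{L_e}
=\frac32\gamma+\frac14\sum_e\frac{r_e^2}{L_e}.
\]
This is the first formula. The second follows from it, because
\[
12\tau=6\gamma+\sum_eu_e^2L_e=6\gamma+\ell-2\sum_er_e+\sum_e\frac{r_e^2}{L_e}
=\ell-2\sum_Fwk+4\sum_Fw.\qedhere
\]
\end{proof}

\section{Polarized metrized graphs}\label{sec:pm}

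In this section, we recall Zhang's invariants \cite[\S4.1]{Zh2}, in the form used in \cite[\S4]{C1}, and expand $\varphi$ and $\lambda$ over two-forests.

A \emph{pm-graph} is a metrized graph $\ga$ with a function $\bq:V\to\mathbb Z_{\ge0}$ for which the \emph{canonical divisor}
\[
K=\sum_{v\in V}\big(\upsilon(v)-2+2\bq(v)\big)[v]
\]
is effective. The \emph{genus} of a connected subgraph is its first Betti number plus the sum of $\bq$ over its vertices. We write $g$ for the genus of $\ga$, so that $K$ has mass $2g-2$. A bridge has \emph{type} $i$ if the smaller of the genera of its two sides is $i$; here $i\ge1$, since $K$ is effective. All other edges have type $0$. Let $\delta_i$ be the total length of the edges of type $i$.

The admissible measure is $\muad=\frac1g(\mucan+\frac12K)$, and
\begin{equation}\label{eq:defs}
\begin{aligned}
\epsilon&=r(K,\muad),&\qquad \varphi&=3ga-\frac{\epsilon+\ell}4,\\
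a&=\tfrac12\,r(\muad,\muad),&\qquad \lambda&=\frac{g-1}{6(2g+1)}\,\varphi+\frac{\epsilon+\ell}{12}.
\end{aligned}
\end{equation}
Following \cite{C1}, put $\theta=r(K,K)$. Bilinearity and \eqref{eq:tau} give $g\epsilon=4(g-1)\tau+\theta/2$ and $g^2a=(2g-1)\tau+\theta/8$. Hence
\begin{equation}\label{eq:tautheta}
g\varphi=(5g-2)\tau+\frac\theta4-\frac{g\ell}4,\qquad
(8g+4)\lambda=6(g-1)\tau+\frac\theta2+\frac{(g+1)\ell}2 .
\end{equation}

Assume from now on that $g\ge2$, and write
\[
h=g-1.
\]
A vertex outside the support of $K$ has valence $2$ and $\bq=0$, and erasing it changes none of the invariants above. So \emph{we take $V$ to be the support of $K$}.

A two-forest $F$ divides $V$ into non-empty sets $V_1$ and $V_2$. The subgraphs of $\ga$ induced on these sets are connected. Let $g_1$ and $g_2$ be their genera, and put $d=d(F)=|g_1-g_2|$. Summing valences over $V_j$ gives $K(V_j)=2g_j-2+k$. Since $K(V_1)+K(V_2)=2h$, we obtain
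\begin{equation}\label{eq:sides}
g_1+g_2=g+1-k,\qquad\{K(V_1),K(V_2)\}=\{h-d,\,h+d\}.
\end{equation}

If $k=1$, the cut of $F$ is a bridge. If $k\ge2$, the cut contains no bridge, because any two of its edges lie on a common cycle. We write $\sum_{k\ge2}$ for the sum over the two-forests of the second kind.

\begin{theorem}\label{thm:forest}
Let $\ga$ be a pm-graph of genus $g\ge2$. For each two-forest, put
\[
A=3(h^2-d^2)-(5g-2)(k-2),\qquad B=h(g+1-k)-d^2 .
\]
Then
\begin{align*}
6g\,\varphi&=h\,\delta_0+\sum_{k\ge2}wA+\sum_{i\ge1}12\,i(g-i)\,\delta_i,\\
(8g+4)\,\lambda&=g\,\delta_0+\sum_{k\ge2}wB+\sum_{i\ge1}4\,i(g-i)\,\delta_i .
\end{align*}
\end{theorem}

\begin{proof}
By \eqref{eq:kirch} and \eqref{eq:sides},
\begin{equation}\label{eq:theta}
\theta=2\sum_Fw\,K(V_1)K(V_2)=2\sum_Fw\,(h^2-d^2).
\end{equation}
Substitute this, and the formula for $\tau$ in Proposition~\ref{prop:tau}, into \eqref{eq:tautheta}. The result is
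\[
6g\,\varphi=h\ell+\sum_FwA,\qquad(8g+4)\lambda=g\ell+\sum_FwB .
\]
Let $e$ be a bridge of type $i$. The two-forests with cut $\{e\}$ have total weight $r_e=L_e$. Each of them has $k=1$ and $d=g-2i$, so $h+A=12i(g-i)$ and $g+B=4i(g-i)$. Summing over the bridges gives the stated formulas.
\end{proof}

\begin{remark}
Let $\ga$ be bridgeless of genus $3$. Then $(k,d)$ is $(2,0)$, $(3,1)$ or $(4,0)$. If $W_k$ is the total weight of the two-forests with cut size $k$, the theorem reads
\[
18\varphi=2\ell+12W_2-4W_3-14W_4,\qquad28\lambda=3\ell+4W_2+W_3 .
\]
This agrees with the formulas computed in \cite{C1} for the two bridgeless cubic graphs of genus $3$.
\end{remark}

\section{Lower bounds for $\lambda$ and $\varphi$}\label{sec:bounds}

In this section, we bound the sums $\sum_{k\ge2}wB$ and $\sum_{k\ge2}wA$ from below, keeping the notation of \S\ref{sec:pm}. The first lemma already settles the case of $\lambda$.

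\begin{lemma}\label{lem:d}
Every two-forest satisfies $d^2\le(g-2)(g+1-k)$. In particular, $B\ge0$.
\end{lemma}

\begin{proof}
Both $K(V_1)$ and $K(V_2)$ are positive integers, so $d\le h-1=g-2$ by \eqref{eq:sides}. Also $0\le d\le g_1+g_2=g+1-k$. Multiplying the two bounds gives the inequality, and then $B\ge g+1-k\ge0$.
\end{proof}

The second lemma takes the place of the quadratic inequality that \cite{C1} imports from \cite[Theorem 6.9]{C2}. The Cauchy--Schwarz step appears there and in \cite[Theorem A]{RSW}. What we add is the use of the canonical divisor to bound $\gamma$, which brings in $d$.

\begin{lemma}\label{lem:CS}
We have
\[
\Big(h\sum_{k\ge2}wk\Big)^2\le\delta_0\sum_{k\ge2}w\,(h^2+3d^2).
\]
\end{lemma}

\begin{proof}
Lemma~\ref{lem:nu} with $m=K/(2h)$ gives $4h^2\gamma\ge\theta$. By Proposition~\ref{prop:tau} and \eqref{eq:theta},
\begin{equation}\label{eq:Z}
h^2\sum_e\frac{r_e^2}{L_e}\le4h^2\sum_Fw-\frac32\,\theta=\sum_Fw\,(h^2+3d^2).
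\end{equation}

Every spanning tree contains all the bridges. So does every two-forest with $k\ge2$, since adding an edge of its cut produces a spanning tree. The weights of these two-forests are therefore independent of the lengths of the bridges. By \eqref{eq:kirch}, so is $r_e$ for each edge $e$ of type $0$. The two-forests with $k=1$ have total weight $\ell-\delta_0$. Letting the lengths of the bridges tend to $0$ in \eqref{eq:Z}, we get
\[
h^2\sum_{e\text{ of type }0}\frac{r_e^2}{L_e}\le\sum_{k\ge2}w\,(h^2+3d^2).
\]
Finally, by \eqref{eq:kirch} and the Cauchy--Schwarz inequality,
\[
\Big(\sum_{k\ge2}wk\Big)^2=\Big(\sum_{e\text{ of type }0}r_e\Big)^2\le\delta_0\sum_{e\text{ of type }0}\frac{r_e^2}{L_e}.\qedhere
\]
\end{proof}

As in \cite{C1}, the last step is to minimize a quadratic function.

\begin{proposition}\label{prop:A}
With $c(g)$ as in Theorem~\ref{thm:phi}, we have
\[
h\,\delta_0+\sum_{k\ge2}wA\ge6g\,c(g)\,\delta_0 .
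\]
\end{proposition}

\begin{proof}
If $\delta_0=0$, the sum is empty. So assume that $\delta_0>0$.

Let $g=2$. Then $d=0$ by Lemma~\ref{lem:d}, so $k=3-2g_1$ by \eqref{eq:sides}. Thus each two-forest with $k\ge2$ has $k=3$ and $A=-5$. If $W$ is their total weight, Lemma~\ref{lem:CS} gives $9W^2\le\delta_0W$. Hence $\delta_0-5W\ge\frac49\delta_0=12\,c(2)\,\delta_0$.

Let $g\ge3$, and put $N=4g^2-5g-5>0$. We express $A$ in terms of the quantities that occur in the two lemmas:
\begin{equation}\label{eq:identity}
NA=(7g+5)(h^2+3d^2)-(2N+3g)\,hk+6g(2g+1)\big[(g-2)(g+1-k)-d^2\big].
\end{equation}
Indeed, both sides are equal to
\[
(12g^4+g^3-39g^2-15g+5)-(20g^3-33g^2-15g+10)\,k-3Nd^2 .
\]
The bracket in \eqref{eq:identity} is non-negative by Lemma~\ref{lem:d}. Define $x$ by $h\sum_{k\ge2}wk=x\,\delta_0$. Multiplying \eqref{eq:identity} by $w$, summing, and using Lemma~\ref{lem:CS}, we obtain
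\[
N\sum_{k\ge2}wA\ge\big((7g+5)x^2-(2N+3g)x\big)\delta_0\ge-\frac{(2N+3g)^2}{4(7g+5)}\,\delta_0 .
\]
Since $(7g+5)h=N+3g+3g^2$, we have
\[
h-\frac{(2N+3g)^2}{4N(7g+5)}=\frac{12g^2N-9g^2}{4N(7g+5)}=6g\,c(g).\qedhere
\]
\end{proof}

\end{document}
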